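\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}[defi]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[A Short Proof of the Bahadur Representation]{A Short Proof of the Bahadur Representation for $U$-Quantiles of Dependent Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robust estimators such as that of Hodges and Lehmann are $U$-quantiles. Wendler proved an almost sure Bahadur representation for them when the data are strongly mixing or are functionals of an absolutely regular process. We give a short, self-contained proof that treats both cases together. The data are replaced once by an approximating sequence and the kernel by its upper envelope. After that, a union bound suffices. The proof needs slightly weaker assumptions and gives a smaller remainder. Sample quantiles are covered as well.
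\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sample Quantiles}

The median of the pairwise means $(X_i+X_j)/2$, $1\le i<j\le n$, known as the Hodges--Lehmann estimator, is the standard example of a $U$-quantile. The main theorem of Wendler \cite[Theorem 2]{wen1} linearizes such estimators for dependent observations, with an almost sure rate for the error. The purpose of this note is to prove that theorem more simply. We begin with ordinary quantiles, for which two of our five lemmas are enough under strong mixing.

The present section fixes notation and describes earlier work. The theorems are stated in Section 2, the lemmas are proved in Section 3, and Section 4 puts them together. In each section, sample quantiles come first and $U$-quantiles second.

Throughout, $(X_n)_{n\in\N}$ is a strictly stationary real sequence, and $X,Y$ are independent copies of $X_1$. For a nondecreasing function $G$ we write $G^{-1}(p)=\inf\{t: G(t)\ge p\}$. Let $F$ be the distribution function of $X_1$, $f$ its derivative, $F_n$ the empirical distribution function and $t_p=F^{-1}(p)$. For independent data, Bahadur \cite{baha} showed that the remainder in
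\begin{equation}\label{eq:bahadur}
F_n^{-1}(p)=t_p+\frac{p-F_n(t_p)}{f(t_p)}+R_n
\end{equation}
is of order $n^{-3/4}$ up to logarithms, and Kiefer \cite{kief} found the exact order. Bahadur applies Bernstein's inequality at the points of a grid around $t_p$ and then uses monotonicity; see also Serfling \cite[Section 2.5]{serf}.

Mixing sequences were studied by Sen \cite{sen}, Babu and Singh \cite{babu}, Yoshihara \cite{yos2} and Sun \cite{sun}, among others. Wendler \cite{wen1} handles polynomial mixing rates with fourth moment bounds and a two-parameter maximal inequality. We return to Bahadur's scheme, as Yang, Hu and Wang \cite{yang} do for $\varphi$-mixing data. Two kinds of dependence are considered.

\begin{defi}
For $\sigma$-fields $\mathcal A,\mathcal B$ put
\begin{align*}
\alpha(\mathcal A,\mathcal B)&=\sup_{A\in\mathcal A,\,B\in\mathcal B}|P[A\cap B]-P[A]P[B]|,\\
\beta(\mathcal A,\mathcal B)&=E\operatorname*{ess\,sup}_{B\in\mathcal B}|P[B\mid\mathcal A]-P[B]|.
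\end{align*}
The coefficients $\alpha(m)$ and $\beta(m)$ of a sequence are the suprema over $n$ of these numbers, with $\mathcal A$ generated by the terms of index $\le n$ and $\mathcal B$ by those of index $\ge n+m$. The sequence is strongly mixing if $\alpha(m)\to0$, and absolutely regular if $\beta(m)\to0$.
\end{defi}

\begin{defi}
Let $(Z_n)_{n\in\Z}$ be stationary and let $X_n=\Phi((Z_{n+j})_{j\in\Z})$ be integrable, with $\Phi$ measurable. Then $(X_n)$ is a $1$-approximating functional of $(Z_n)$ with constants $a_l\to0$ if
\[
E\big|X_n-E[X_n\mid Z_{n-l},\dots,Z_{n+l}]\big|\le a_l\qquad(l\ge0).
\]
\end{defi}

In \cite{wen1} the window is centred one step earlier, which only relabels the $Z_n$. The following continuity assumption goes back to Denker and Keller \cite{denk}.

\begin{defi}
A function $k$ on $\R$ or on $\R^2$ satisfies the variation condition with constant $L$ if for all $\eps>0$
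\[
E\Big[\sup_{z,z'\in D_\eps}|k(z)-k(z')|\Big]\le L\eps,
\]
where $D_\eps$ is the closed Euclidean ball of radius $\eps$ around $X$, respectively around $(X,Y)$. A family of functions satisfies it uniformly if one $L$ serves for all members.
\end{defi}

\begin{exa}
The function $\ind_{\{x\le t\}}$ is constant on $D_\eps$ unless $|X-t|\le\eps$. So these indicators satisfy the condition uniformly in $t$ when $X$ has a bounded density.
\end{exa}

\subsection{$U$-Quantiles}

\begin{defi}
A kernel function is a measurable map $h:\R^3\to[0,\infty)$ such that $h(x,y,t)$ is symmetric in $x,y$ and nondecreasing in $t$. We put
\[
U_n(t)=\frac{2}{n(n-1)}\sum_{1\le i<j\le n}h(X_i,X_j,t),\qquad U(t)=Eh(X,Y,t),
\]
and call $U_n^{-1}(p)$ the empirical $U$-quantile of level $p$.
\end{defi}

\begin{exa}
The kernel $\ind_{\{x+y\le 2t\}}$ with $p=1/2$ gives the Hodges--Lehmann estimator. It is constant on $D_\eps$ unless $|X+Y-2t|\le\sqrt2\eps$. Hence a bounded density again implies the uniform variation condition.
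\end{exa}

For independent data, the analogue of \eqref{eq:bahadur} is due to Geertsema \cite{geer}, Dehling, Denker and Philipp \cite{ddp}, and Choudhury and Serfling \cite{chou}; Arcones \cite{arco} obtained the exact rate. The dependent case was first treated in \cite{wen1}. Later work concerns $U$-quantile processes: see Wendler \cite{wen2}, who reuses the fourth moment bounds, and Vogel and Wendler \cite{voge}. We know of no earlier simplification of the proof in \cite{wen1}.

That proof needs three ingredients separately for each kind of dependence: a fourth moment bound, a law of the iterated logarithm (or its upper half), and a covariance inequality for degenerate kernels. The last of these is obtained by coupling in \cite{dw1,dw2}, building on \cite{boro,bra1}. The proof also invokes M\'oricz's maximal inequality and Vervaat's inversion theorem.

We use none of these results. Our starting point is that both kinds of data are close to a sequence $(\xi_i)$ with the same three properties (Lemma \ref{lem:xi}). We replace the kernel by its supremum over a small square. This bounds the whole $U$-statistic of the $X_i$ from above by a $U$-statistic of the $\xi_i$, up to a count of badly approximated observations. The variation condition enters only in this step, and only for an independent pair. A Bernstein-type inequality then controls both the local increments and $U_n(t_p)-p$.

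From the earlier proof we keep Hoeffding's decomposition \cite{hoef}, Yoshihara's count of quadruples \cite{yos1} and a dyadic bound for the degenerate part. The only outside inequalities needed are the textbook ones listed at the start of Section 3.

\section{Main results}

For an exponent $b$ given by the hypotheses, set
\[
\delta_n=\Big(\frac{\log n}{n}\Big)^{\frac12},\qquad r_n=\Big(\frac{\log n}{n}\Big)^{\frac34-\frac1{4b}}.
\]
For comparison, the rate in \cite{wen1} is
\[
c_n(\gamma)=n^{-\frac58-\frac\gamma8}(\log n)^{\frac34}(\log\log n)^{\frac12}.
\]

\subsection{Sample Quantiles}

\begin{theo}\label{theo1}
Let $g:\R^2\to[0,\infty)$ be bounded, measurable and nondecreasing in its second argument. Put $F_n(t)=\frac1n\sum_{i\le n}g(X_i,t)$ and $F(t)=Eg(X,t)$. Suppose that, with $f(t_p)>0$,
\[
F(t)=p+f(t_p)(t-t_p)+O(|t-t_p|^{3/2})\qquad(t\to t_p),
\]
and that one of the following holds:
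\begin{enumerate}
\item $(X_n)$ is strongly mixing with $\alpha(n)=O(n^{-b})$, $b>2$.
\item $(X_n)$ is a $1$-approximating functional, with $a_n=O(n^{-2b})$, of a process with $\beta(n)=O(n^{-b})$, $b>3$. The functions $g(\cdot,t)$ satisfy the variation condition uniformly for $t$ near $t_p$.
\end{enumerate}
Then almost surely, for every $A>0$,
\begin{gather}
\sup_{|t-t_p|\le A\delta_n}|F_n(t)-F(t)-F_n(t_p)+F(t_p)|=O(r_n),\label{eq:F1}\\
F_n^{-1}(p)-t_p-\frac{p-F_n(t_p)}{f(t_p)}=O(r_n).\label{eq:F2}
\end{gather}
\end{theo}

\begin{cor}[{\cite[Theorem 1]{wen1}}]\label{cor1}
Replace the decay assumptions in the two conditions of Theorem \ref{theo1} by
\begin{enumerate}
\item $\alpha(n)=O(n^{-\beta})$ with $\beta\ge3$, and put $\gamma=\frac{\beta-2}{\beta}$;
\item $\beta(n)=O(n^{-\beta})$ and $a_n=O(n^{-\beta-3})$ with $\beta>3$, and put $\gamma=\frac{\beta-3}{\beta+1}$.
\end{enumerate}
Then the left-hand sides of \eqref{eq:F1} and \eqref{eq:F2} are $o(c_n(\gamma))$ almost surely. In particular, this holds for the supremum over $|t-t_p|\le A\sqrt{(\log\log n)/n}$.
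\end{cor}

\begin{proof}
In the first case take $b=\beta$. Then $\frac34-\frac1{4b}=\frac58+\frac\gamma8$, and the power of $\log n$ in $r_n$ is less than $\frac34$. In the second case take $b=\frac{\beta+3}2\in(3,\beta)$. Then
\[
\frac34-\frac1{4b}>\frac34-\frac1{2(\beta+1)}=\frac58+\frac\gamma8.
\]
Thus $r_n=o(c_n(\gamma))$ in both cases.
\end{proof}

\subsection{$U$-Quantiles}

\begin{theo}\label{theo2}
Let $h$ be a bounded kernel function such that the functions $h(\cdot,\cdot,t)$ satisfy the variation condition uniformly for $t$ near $t_p$. Suppose that, with $u(t_p)>0$,
\begin{equation}\label{eq:smooth}
U(t)=p+u(t_p)(t-t_p)+O(|t-t_p|^{3/2})\qquad(t\to t_p),
\end{equation}
and that one of the following holds for some $b>3$:
\begin{enumerate}
\item $(X_n)$ is strongly mixing with $\alpha(n)=O(n^{-b})$, and $E|X_1|<\infty$.
\item $(X_n)$ is a $1$-approximating functional, with $a_n=O(n^{-2b})$, of a process with $\beta(n)=O(n^{-b})$.
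\end{enumerate}
Then almost surely, for every $A>0$,
\begin{gather}
\sup_{|t-t_p|\le A\delta_n}|U_n(t)-U(t)-U_n(t_p)+U(t_p)|=O(r_n),\label{eq:U1}\\
U_n^{-1}(p)-t_p-\frac{p-U_n(t_p)}{u(t_p)}=O(r_n).\label{eq:U2}
\end{gather}
\end{theo}

\begin{cor}[{contains \cite[Theorem 2]{wen1}}]\label{cor2}
Replace the decay assumptions in Theorem \ref{theo2} by those of Corollary \ref{cor1}, with $\beta>3$ in both cases. Then the left-hand sides of \eqref{eq:U1} and \eqref{eq:U2} are $o(c_n(\gamma))$ almost surely.
\end{cor}

\begin{proof}
Choose $b$ as in the proof of Corollary \ref{cor1}.
\end{proof}

\begin{rem}
Theorem 2 of \cite{wen1} requires $\beta\ge\frac{13}4$ under strong mixing. It also has $o$ in place of $O$ in \eqref{eq:smooth}, and the smaller window $A\sqrt{(\log\log n)/n}$ in \eqref{eq:U1}.
\end{rem}

\begin{rem}
The remainders \eqref{eq:F2} and \eqref{eq:U2} are the ones defined in the introduction of \cite{wen1} and estimated in its proofs. The opposite sign of the fraction in the statements of its two theorems is a misprint.
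\end{rem}

\section{Preliminary results}

We use four standard facts; for the first two, see \cite{bra2}. Let $V$ be $\mathcal A$-measurable and $W$ be $\mathcal B$-measurable.
\begin{enumerate}
\item[(F1)] $|\cov(V,W)|\le4\alpha(\mathcal A,\mathcal B)\|V\|_\infty\|W\|_\infty$. Taking for $W$ the sign of $E[V\mid\mathcal B]-EV$ gives $E|E[V\mid\mathcal B]-EV|\le4\alpha(\mathcal A,\mathcal B)\|V\|_\infty$.
\item[(F2)] $\alpha(\mathcal A,\mathcal B)\le\beta(\mathcal A,\mathcal B)=\beta(\mathcal B,\mathcal A)$. For random vectors $V,W$ and measurable $|\varphi|\le1$, we have $|E\varphi(V,W)-E\varphi(V',W)|\le2\beta(\mathcal A,\mathcal B)$, where $V'$ is a copy of $V$ independent of $W$.
\item[(F3)] (Doob) A nonnegative martingale of mean one ever exceeds $x>0$ with probability at most $1/x$.
\item[(F4)] (Khintchine) For finitely many real numbers $d_a$ and independent fair signs $s_a$, we have $(\sum_ad_a^2)^{1/2}\le\sqrt3\,E|\sum_as_ad_a|$.
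\end{enumerate}

From now on, $N\ge4$ runs through the powers of two, $\delta=\delta_N$ and $r=r_N$. Thus
\[
\log N=N\delta^2,\qquad r/\delta=\delta^{\frac{b-1}{2b}},\qquad \delta^{3/2}\le r\le\delta.
\]
Constants $C$ may change between occurrences. They never depend on $N$, on $\eps$, on a lag $m$ or on a grid point. We read $0^{-b}$ as $\infty$.

\subsection{Sample Quantiles}

We shall meet summands whose absolute mean is of order $\mu=1$ (values at $t_p$) or $\mu=\delta$ (increments near $t_p$). The corresponding accuracy and block length are
\[
\rho=\delta\mu^{\frac{b-1}{2b}}=\begin{cases}\delta&\text{if }\mu=1,\\ r&\text{if }\mu=\delta,\end{cases}
\qquad q=\lceil\rho/\delta^2\rceil.
\]
They satisfy
\begin{equation}\label{eq:q}
q\ge\delta^{-\frac{b+1}{2b}},\qquad q\log N\le2N\rho,\qquad \mu^{1-1/b}/q\le\rho.
\end{equation}

The first lemma is a deviation bound of the type proved by Rio \cite[Chapter 6]{rio} through coupling; Dedecker and Merlev\`ede \cite{dede} obtain related bounds by martingale approximation. The version we need follows directly from the usual exponential martingale.

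\begin{lem}\label{lem:exp}
Let $b>2$, $K>0$ and $\mu\in\{1,\delta\}$. Let $(V_i)$ be stationary and centred with $|V_i|\le1$. Suppose that its strong mixing coefficient at lag $q$ is at most $Kq^{-b}$, and that
\[
|\cov(V_1,V_{1+m})|\le K\big(\min\{\mu,m^{-b}\}+r\big)\qquad(m\ge0).
\]
Then there are $C=C(K,b)$ and $\eta=\eta(b)>0$ such that
\[
P\Big[\max_{n\le N}\sum_{i\le n}V_i>CN\rho\Big]\le C\,\frac r\delta\,\delta^\eta.
\]
\end{lem}

\begin{proof}
For $1\le j\le N/q$, let $B_j=(V_{(j-1)q+1}+\dots+V_{jq})/q$. Splitting the sum at $m=\mu^{-1/b}$ shows that $\sum_{m\ge0}\min\{\mu,m^{-b}\}\le C\mu^{1-1/b}$. Hence, by \eqref{eq:q},
\[
EB_j^2\le C(\mu^{1-1/b}/q+r)\le C\rho.
\]
Since $e^x\le1+x+x^2$ on $[-1,1]$, it follows that $Ee^{B_j}\le1+C\rho$.

Put $\lambda_j=E[e^{B_j}\mid B_1,\dots,B_{j-2}]$ and $T=\sum_j|\lambda_j-E\lambda_j|$. By (F1), $ET\le CNq^{-b-1}$. The partial products of $e^{B_j}/\lambda_j$ over even $j$ form a martingale of mean one, and so do those over odd $j$. By (F3) and Markov's inequality, outside an event of probability at most $2/N+CNq^{-b-1}$, neither martingale exceeds $N$ and $T\le1$. Using $\log\lambda_j\le\lambda_j-1$, we then have, for all $J\le N/q$,
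\[
\sum_{j\le J}B_j\le2\log N+\sum_{j\le J}(\lambda_j-1)\le2\log N+C\rho N/q+1.
\]
Multiply by $q$ and add $q$ for an incomplete block. By \eqref{eq:q}, this gives $\sum_{i\le n}V_i\le CN\rho$ for all $n\le N$.

Finally, $1/N\le\delta^2\le(r/\delta)\delta$ and
\[
Nq^{-b-1}\le N\delta^{\frac{(b+1)^2}{2b}}=\delta^{\frac{(b-1)^2}{2b}}\log N=\frac r\delta\,\delta^{\frac{(b-1)(b-2)}{2b}}\log N.
\]
As $b>2$, the exceptional probability has the stated form.
\end{proof}

The second lemma is the deterministic part of Bahadur's argument.

\begin{lem}\label{lem:grid}
Let $G_n:\R\to\R$ be nondecreasing, let $G(t)=p+u(t-t_p)+O(|t-t_p|^{3/2})$ with $u>0$, and put $\Delta_n=G_n-G$. Suppose that for each $A\in\N$, uniformly in $N/2<n\le N$ and integers $|j|\le A\delta/r$,
\[
\Delta_n(t_p)=O(\delta),\qquad\Delta_n(t_p+jr)-\Delta_n(t_p)=O(r).
\]
Then, for every $A>0$,
\[
\sup_{|t-t_p|\le A\delta_n}|\Delta_n(t)-\Delta_n(t_p)|=O(r_n),\qquad
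G_n^{-1}(p)=t_p+\frac{p-G_n(t_p)}u+O(r_n).
\]
\end{lem}

\begin{proof}
For $N/2<n\le N$ we have $\delta_n\asymp\delta$ and $r_n\asymp r$. On every window $|t-t_p|\le A\delta$ we have $G(t)=p+u(t-t_p)+O(r)$. Therefore
\[
G_n(t)=G_n(t_p)+u(t-t_p)+O(r)
\]
at the grid points of every window. Since $G_n$ is monotone and the mesh is $r$, the same holds uniformly on every window. This is the first claim.

Put $t^*=t_p+(p-G_n(t_p))/u=t_p+O(\delta)$. The last display reads $G_n(t)=p+u(t-t^*)+O(r)$, and it holds in particular for $|t-t^*|\le\delta$. So $G_n(t^*-Kr)<p<G_n(t^*+Kr)$ for a large constant $K$ and all large $n$. Hence $|G_n^{-1}(p)-t^*|\le Kr$.
\end{proof}

\subsection{$U$-Quantiles}

In this subsection, one of the two conditions of Theorem \ref{theo2} is in force. The next lemma is the only place where they are distinguished. The passage from strong mixing to total variation through a finite partition and Khintchine's inequality is an idea of Bradley \cite{bra1}.

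\begin{lem}\label{lem:xi}
For every $\eps\in(0,1]$ there is a real sequence $(\xi_i)$ such that $((X_i,\xi_i))_i$ is stationary and the following hold.
\begin{enumerate}
\item[(a)] The indicators $\chi_i=\ind_{\{|X_i-\xi_i|\ge\eps\}}$ satisfy $E\chi_i\le C\eps$.
\item[(b)] For $m\ge3\eps^{-1/b}$, the strong mixing coefficient of $(\xi_i)$ at lag $m$ is at most $Cm^{-b}$.
\item[(c)] Let $m\ge1$ and $W=(\xi_{j_1},\xi_{j_2},\xi_{j_3})$, where the three indices are all $\ge i+m$ or all $\le i-m$. If $\varphi$ is measurable, $|\varphi|\le1$ and $E\varphi(\xi_1,w)=0$ for all $w\in\R^3$, then $|E\varphi(\xi_i,W)|\le Cm^{-b}/\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Under Condition 1, put $\xi_i=\eps\lfloor X_i/\eps\rfloor\ind_{\{|X_i|\le1/\eps\}}$. Then $E\chi_i\le P[|X_1|>1/\eps]\le C\eps$, and (b) is inherited from $(X_i)$.

The variable $\xi_i$ takes at most $4/\eps^2$ values $a$. Put $d_a=P[\xi_i=a\mid W]-P[\xi_i=a]$, so that $E\varphi(\xi_i,W)=E\sum_a\varphi(a,W)d_a$. For fixed signs $s_a$ we have $\sum_as_ad_a=E[s_{\xi_i}\mid W]-Es_{\xi_i}$. Thus the Cauchy--Schwarz inequality, (F4) and (F1) give
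\[
|E\varphi(\xi_i,W)|\le\frac2\eps E\Big(\sum_ad_a^2\Big)^{1/2}
\le\frac{2\sqrt3}\eps\max_sE\Big|\sum_as_ad_a\Big|\le\frac{8\sqrt3}\eps\,\alpha(m).
\]

Under Condition 2, put $l=\lfloor\eps^{-1/b}\rfloor$ and $\xi_i=E[X_i\mid Z_{i-l},\dots,Z_{i+l}]$. Then $E\chi_i\le a_l/\eps\le C\eps$. For $m\ge3l$, the absolute regularity coefficient of $(\xi_i)$ at lag $m$ is at most $\beta(m-2l)\le Cm^{-b}$, so (F2) gives (b) and (c). For $m<3l$, (c) is trivial because $m^{-b}/\eps\ge3^{-b}$.
\end{proof}

For a symmetric measurable $k:\R^2\to[-1,1]$, define the upper envelope
\[
\bar k(x,y)=\sup\{k(x',y'):|x'-x|<\eps,\ |y'-y|<\eps\}.
\]
It is symmetric, and it is measurable because it is lower semicontinuous. By definition,
\begin{equation}\label{eq:dom}
k(X_i,X_j)\le\bar k(\xi_i,\xi_j)+2\chi_i+2\chi_j.
\end{equation}
Let $(X',\xi')$ be an independent copy of $(X_1,\xi_1)$. The Hoeffding decomposition of $\bar k$ with respect to the law of $\xi_1$ is
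\begin{equation}\label{eq:hoef}
\bar k(x,y)=\bar\theta+\bar k_1(x)+\bar k_1(y)+\bar k_2(x,y),
\end{equation}
where $\bar\theta=E\bar k(\xi_1,\xi')$ and $\bar k_1(x)=E\bar k(x,\xi')-\bar\theta$. Here $|\bar k_1|\le2$, $|\bar k_2|\le4$, $E\bar k_1(\xi_1)=0$, and $E\bar k_2(\xi_1,y)=0$ for every $y$.

\begin{lem}\label{lem:env}
Let $k$ satisfy the variation condition with constant $L$. Then $|\bar\theta-Ek(X,Y)|\le C\eps$ and, for $m\ge0$,
\[
\big|\cov\big(\bar k_1(\xi_1),\bar k_1(\xi_{1+m})\big)\big|\le C\big(\min\{E|k(X,Y)|,m^{-b}\}+\eps\big).
\]
The constant depends on $k$ only through $L$.
\end{lem}

\begin{proof}
If $|X_1-\xi_1|<\eps$ and $|X'-\xi'|<\eps$, the square defining $\bar k(\xi_1,\xi')$ lies in the disc of radius $3\eps$ around the independent pair $(X_1,X')$. Hence
\[
E|\bar k(\xi_1,\xi')-k(X_1,X')|\le3L\eps+4E\chi_1\le C\eps.
\]
This proves the first claim. Conditioning on $(X_1,\xi_1)$, it also gives $E|\bar k_1(\xi_1)-k_1(X_1)|\le C\eps$, where $k_1(x)=Ek(x,Y)-Ek(X,Y)$.

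Write $\Gamma_m(\eps)$ for the covariance in the lemma, and $\Gamma_m=\cov(k_1(X_1),k_1(X_{1+m}))$. Since $k_1$ and $\bar k_1$ are bounded by $2$,
\begin{equation}\label{eq:Gamma}
|\Gamma_m(\eps)-\Gamma_m|\le C\eps\qquad\text{for every }\eps\in(0,1].
\end{equation}
So it suffices to bound $\Gamma_m$, which does not involve $\eps$. First, $|\Gamma_m|\le2E|k_1(X_1)|\le4E|k(X,Y)|$. Second, $|\Gamma_m|\le Cm^{-b}$. This is trivial for $m<3$. For $m\ge3$, apply \eqref{eq:Gamma} with $\eps'=(3/m)^b$, and note that $|\Gamma_m(\eps')|\le Cm^{-b}$ by Lemma \ref{lem:xi}(b) and (F1).
\end{proof}

The last lemma combines Yoshihara's counting argument \cite{yos1} with the Rademacher--Menshov decomposition, as in \cite{dw2,wen1}. See Giraudo \cite{gira} for a recent version under absolute regularity. No continuity of the kernel is needed here.

\begin{lem}\label{lem:deg}
The sums $Q_n=\sum_{1\le i<j\le n}\bar k_2(\xi_i,\xi_j)$ satisfy
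\[
E\max_{n\le N}Q_n^2\le CN^2(\log N)^2\eps^{-2/b}.
\]
\end{lem}

\begin{proof}
Let $S$ be the sum of $|E[\bar k_2(\xi_{i_1},\xi_{i_2})\bar k_2(\xi_{i_3},\xi_{i_4})]|$ over all quadruples in $\{1,\dots,N\}^4$. Sort a quadruple, and let $m$ be the larger of its first and last gaps. If $m\ge1$, an extreme index is at distance at least $m$ from the other three, and by symmetry we may call it $i_1$. Lemma \ref{lem:xi}(c) then applies to $\varphi(x,w)=\bar k_2(x,w_1)\bar k_2(w_2,w_3)/16$.

A sorted quadruple is determined by its two middle indices and its two outer gaps. So at most $24(2m+1)N^2$ quadruples have a given $m$. Splitting the sum at $m=\eps^{-1/b}$, we obtain
\[
S\le CN^2\sum_{m\ge0}(m+1)\min\{1,m^{-b}/\eps\}\le CN^2\eps^{-2/b}.
\]

For a dyadic interval $I\subset\{1,\dots,N\}$, put $Q_I=\sum_{j\in I}\sum_{i<j}\bar k_2(\xi_i,\xi_j)$. There are $d=1+\log_2N$ possible lengths. Intervals of the same length are disjoint, so the sum of their $EQ_I^2$ is at most $S$. Every set $\{1,\dots,n\}$ with $n\le N$ is a disjoint union of at most $d$ dyadic intervals. Hence $\max_{n\le N}Q_n^2\le d\sum_IQ_I^2$, and the expectation of this is at most $d^2S$.
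\end{proof}

\section{Proof of Main results}

After scaling, we may assume $0\le g\le1$ and $0\le h\le1$. We fix $A\in\N$ and verify the hypotheses of Lemma \ref{lem:grid} almost surely. Every positive power of $\delta$ is summable along $N=4,8,16,\dots$. By the Borel--Cantelli lemma, we may therefore discard for each $N$ an event of probability $O(\delta^\eta)$, with $\eta>0$ fixed. In particular, we may discard $O(\delta/r)$ events, each of probability at most $C(r/\delta)\delta^\eta$.

\subsection{Sample Quantiles}

\begin{proof}[Proof of Theorem \ref{theo1}]
Under Condition 1, consider the $O(\delta/r)$ functions
\begin{align*}
k&=\pm g(\cdot,t_p)&&\text{with }\mu=1,\\
k&=\pm\big(g(\cdot,t_p+jr)-g(\cdot,t_p)\big),\quad|j|\le A\delta/r,&&\text{with }\mu=\delta.
\end{align*}
Each has constant sign, so $E|k(X)|=|Ek(X)|\le C\mu$. The variables $V_i=k(X_i)-Ek(X)$ are bounded by $1$. Their covariance at lag $m$ is bounded by $E|V_1|\le C\mu$ and, by (F1), also by $Cm^{-b}$.

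Apply Lemma \ref{lem:exp} and discard its exceptional events. For all these $k$ and all $N/2<n\le N$, we get $\frac1n\sum_{i\le n}V_i\le C\rho$. As both signs occur, Lemma \ref{lem:grid} applies to $F_n$ and $F$.

Under Condition 2, the assertion is Theorem \ref{theo2} for $h(x,y,t)=\frac12(g(x,t)+g(y,t))$, since then $U_n=F_n$ and $U=F$. The proof below does not use Theorem \ref{theo1}.
\end{proof}

\subsection{$U$-Quantiles}

\begin{proof}[Proof of Theorem \ref{theo2}]
Consider the $O(\delta/r)$ kernels
\begin{align*}
k&=\pm h(\cdot,\cdot,t_p)&&\text{with }\mu=1,\\
k&=\pm\big(h(\cdot,\cdot,t_p+jr)-h(\cdot,\cdot,t_p)\big),\quad|j|\le A\delta/r,&&\text{with }\mu=\delta.
\end{align*}
For large $N$ they satisfy the variation condition with a common constant. Each has constant sign, so \eqref{eq:smooth} gives $E|k(X,Y)|\le C\mu$.

Take $\eps=\delta^{3/2}$ in Lemma \ref{lem:xi}. By \eqref{eq:dom}, \eqref{eq:hoef} and Lemma \ref{lem:env},
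\begin{multline}\label{eq:main}
\frac2{n(n-1)}\sum_{1\le i<j\le n}k(X_i,X_j)-Ek(X,Y)\\
\le C\eps+\frac4n\sum_{i\le n}\chi_i+\frac2n\sum_{i\le n}\bar k_1(\xi_i)+\frac{2Q_n}{n(n-1)}.
\end{multline}
We show that each term on the right is at most $C\rho$, simultaneously for all these $k$ and all $N/2<n\le N$. For the first term this is clear, since $\eps\le r\le\rho$.

The second term does not depend on $k$. By Markov's inequality,
\[
P\Big[\sum_{i\le N}\chi_i>Nr\Big]\le C\eps/r=C\delta^{\frac1{2b}},
\]
and we discard this single event.

For the third term, apply Lemma \ref{lem:exp} to $V_i=\bar k_1(\xi_i)/2$. Its covariance hypothesis follows from Lemma \ref{lem:env}. Its mixing hypothesis follows from Lemma \ref{lem:xi}(b), because for large $N$
\[
q\ge\delta^{-\frac{b+1}{2b}}\ge3\delta^{-\frac3{2b}}=3\eps^{-1/b}.
\]
We discard the exceptional event for each $k$.

For the fourth term, Lemma \ref{lem:deg} and Chebyshev's inequality give
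\[
P\Big[\max_{n\le N}|Q_n|>N^2r\Big]\le C\,\frac{\delta^4\eps^{-2/b}}{r^2}=C\delta^{1-\frac2b}=C\,\frac r\delta\,\delta^{\frac{b-3}{2b}}.
\]
Since $b>3$, these events may be discarded too.

Thus, almost surely for all large $N$, the left-hand side of \eqref{eq:main} is at most $C\rho$. Both signs of each kernel were included, so $\Delta_n=U_n-U$ satisfies
\[
|\Delta_n(t_p)|\le C\delta,\qquad\max_{|j|\le A\delta/r}|\Delta_n(t_p+jr)-\Delta_n(t_p)|\le Cr
\]
for $N/2<n\le N$. Lemma \ref{lem:grid} now yields \eqref{eq:U1} and \eqref{eq:U2}.
\end{proof}

\end{document}
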